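# The order of vanishing of polynomials at 1 and Coppersmith–Rivlin type inequalities: an asymptotic formula for all $n$, $L$, and $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa_p(n,L)$ be the highest order of vanishing at $1$ of a nonzero polynomial $\sum_{j=0}^n a_jx^j$ with $|a_0|\ge L\|(a_1,\dots,a_n)\|_p$. Let $\mu_q(n,L)$ be the least degree of a polynomial $Q$ with $L|Q(0)|>\|(Q(1),\dots,Q(n))\|_q$, where $1/p+1/q=1$. Erdélyi found the order of magnitude of these numbers, with constants depending on $p$. We prove an asymptotic formula for them, uniform in $n$, $L>0$, and $1\le p\le\infty$. In particular,
$$\kappa_p(n,L)=\mu_q(n,L)=\sqrt{n\Lambda_q(L)}+O(1),\qquad L\ge \exp(-n^{1/4}),$$
with an absolute constant. Here $\Lambda_q(L)$ is defined by an extremal problem for entire functions and does not depend on $n$.

## 1. Notation

Borwein, Erdélyi, and Kós [B-99, B-13] studied how many zeros a polynomial can have at $1$ when its constant term is not too small compared with its other coefficients. This question is dual to one studied by Coppersmith and Rivlin [C-92] and later by Rakhmanov [R-07]: how large can a polynomial be if it is bounded at equally spaced points?

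Throughout, $n\in\mathbb N$, $L>0$, $1\le p,q\le\infty$, and $1/p+1/q=1$. Let $\|Q\|_q$ be the $\ell^q$ norm of $(Q(1),\dots,Q(n))$. Let $\kappa_p(n,L)$ be the largest $k$ such that $(x-1)^k$ divides some
$$P(x)=\sum_{j=0}^na_jx^j\not\equiv0,\qquad a_j\in\mathbb C,\qquad |a_0|\ge L\|(a_1,\dots,a_n)\|_p .$$
Let $\mu_q(n,L)$ be the least degree of a complex polynomial $Q$ with $L|Q(0)|>\|Q\|_q$.

The letters $c,C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are absolute too. We write $x_+=\max\{x,0\}$ and $\operatorname{sinc}t=(\sin t)/t$.

Erdélyi [E-16, Theorems 2.1 and 2.2] proved that $\kappa_p\le\mu_q$ and estimated both numbers.

- For $L\le1/2$ they have order $\min\{\sqrt{n\log(1/L)},n\}$.
- For $L>1/2$ and $q<\infty$ they lie between $\sqrt n(CL)^{-q/2}-1$ and $\sqrt n(cL)^{-q/2}+2$. The gap between these bounds is exponential in $q$.
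- For $1/2<L\le1$ and $q=\infty$ they have order $\sqrt{n(1-L)}$, up to an additive constant.

For $0\le k\le n$ and $t\ge0$ put
$$D(n,k):=\frac{(n-k)!\,(n+k)!}{n!^2},\qquad K_n(t):=\max\{0\le k\le n:\ \log D(n,k)\le t\}.$$
Thus $K_n(t)\sim\sqrt{nt}$ when $nt\to\infty$ and $t=o(n)$. Krasikov [K-04, Theorem 3] used discrete Chebyshev polynomials to obtain the sharp bound $\kappa_2(n,L)\le K_n(\log(1+L^{-2}))$, as well as $\kappa_\infty(n,L)\le2K_n(\log(1+L^{-1}))$. We show that the function $K_n$ governs the problem for every $p$.

For $\lambda>0$ let $\mathcal B_\lambda$ be the set of even entire functions $f$ of exponential type at most $2\sqrt\lambda$ that are real and bounded on $\mathbb R$ and satisfy $f(0)=1$. Define
$$N_q(f):=\big\|(f(\sqrt j))_{j\ge1}\big\|_q,\qquad \Lambda_q(L):=\inf\{\lambda>0:\ N_q(f)<L\text{ for some }f\in\mathcal B_\lambda\}.$$

For continuous norms, limit relations between polynomials and entire functions are due to Levin and Lubinsky [L-15] and to Ganzburg and Tikhonov [G-17]. Gorbachev and Martyanov [G-18] obtained a form with a bounded shift of the degree. Lemma 3.4 below follows the method of this line of work. The new difficulty is that the underlying change of variable moves the integers, and between integers an extremal polynomial can be exponentially large. Lemma 3.9 overcomes this by moving the zeros together with the nodes.

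## 2. New Results

**Theorem 2.1.** *Let $\Lambda:=\Lambda_q(L)$. For all $n\in\mathbb N$, $L>0$, and $1\le p\le\infty$,*
$$\kappa_p(n,L)=\mu_q(n,L)=K_n(\Lambda)+O\Big(1+\min\big\{\Lambda n^{-1/4},\sqrt{n/\Lambda}\big\}\Big).$$
*The minimum is read as $0$ if $\Lambda=0$.*

Put $G_q(L):=q^{-1}\log(1+L^{-q})$ for $q<\infty$, and $G_\infty(L):=(\log(1/L))_+$. For $L\le1/3$ put
$$\Theta_q(L):=2\log\frac1L+\Big(\frac2q-1\Big)\log\log\frac1L .$$

**Theorem 2.2.** *The function $\Lambda_q$ has the following properties.*

1. $\Lambda_2(L)=\log(1+L^{-2})$.
2. $\Lambda_q(L)=\Theta_q(L)+O(1)$ *for $L\le1/3$.*
3. $\Lambda_q(L)\asymp G_q(L)$ *for all $q$ and $L$.*
4. $\frac12(1-L)\le\Lambda_\infty(L)\le\frac14\operatorname{arcosh}^2(1/L)$ *for $L\le1$. Hence $\Lambda_\infty(L)\sim\frac12(1-L)$ as $L\to1^-$.*
5. *For fixed $q<\infty$,*
$$\lim_{L\to\infty}L^q\Lambda_q(L)=\gamma_q:=\inf_{f\in\mathcal B_1}\int_0^\infty|f(\sqrt x)|^q\,dx .$$

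**Corollary 2.3.** *For all $n$, $L$, and $p$,*
$$\kappa_p(n,L)=\big(1+O(n^{-1/2})\big)K_n(\Lambda_q(L))+O(1)$$
*and*
$$1+\kappa_p(n,L)\asymp1+\min\big\{\sqrt{nG_q(L)},\,n\big\}.$$
*If $L\ge\exp(-n^{1/4})$, then $\kappa_p(n,L)=\sqrt{n\Lambda_q(L)}+O(1)$.*

So the formula is asymptotically exact whenever $\kappa_p(n,L)\to\infty$, however $n$, $L$, and $p$ vary. The error in Theorem 2.1 is always $O(n^{1/4})$. We do not know whether it stays bounded when both $\Lambda/n^{1/4}$ and $n/\Lambda$ are large. We also have no closed form for $\Lambda_q$ when $q\ne2$.

## 3. Lemmas

Let $\mathcal P_m$ be the set of real polynomials of degree at most $m$, and let
$$E_q(n,m):=\min\{\|Q\|_q:\ Q\in\mathcal P_m,\ Q(0)=1\}.$$
A minimizer is called *extremal*. Normalizing and taking real parts shows that
$$\mu_q(n,L)=\min\{m:E_q(n,m)<L\}\le n .$$

**Lemma 3.1.** *For $t\ge0$ we have*
$$1+K_n(t)\asymp1+\min\{\sqrt{nt},n\},\qquad K_n(t)=\sqrt{nt}+O(1+t^{3/2}n^{-1/2}),$$
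$$K_n(t+1)-K_n(t)\le C\big(1+\sqrt{n/(1+t)}\big).$$

The next lemma is standard duality combined with a computation from [K-04].

**Lemma 3.2.** *We have $\kappa_p(n,L)=\mu_q(n,L)$, and $E_2(n,k-1)^{-2}=D(n,k)-1$ for $1\le k\le n$.*

In Lemmas 3.3 and 3.7–3.10 we assume that $n\ge2$ and $0\le m<n$, and we put
$$\lambda:=\max\{1,m^2/n\}.$$

**Lemma 3.3.** *For $Q\in\mathcal P_m$ and $z\in\mathbb C$,*
$$|Q(z)|\le\|Q\|_\infty\exp\Big(C\lambda+C\sqrt{\lambda\operatorname{dist}(z,[1,n])}\Big).$$

**Lemma 3.4.** *For fixed $q$ and $L$ we have $\mu_q(n,L)^2/n\to\Lambda_q(L)<\infty$ as $n\to\infty$.*

**Lemma 3.5.** *Let $\sqrt{2n}\le k\le n$, $r:=\lceil n/k\rceil$, and $\beta:=1/q-1/2$. Then*
$$E_q(n,k-1+2r)\le C(k^2/n)^\beta D(n,k)^{-1/2}.$$
*If $k-1-2r\ge0$, then also*
$$E_q(n,k-1-2r)\ge c(k^2/n)^\beta D(n,k)^{-1/2}.$$

**Lemma 3.6.** *For $L\le1/3$ and $\Theta:=\Theta_q(L)$ we have $\mu_q(n,L)=K_n(\Theta)+O(1+\sqrt{n/\Theta})$.*

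**Lemma 3.7.** *An extremal $Q\in\mathcal P_m$ has $m$ zeros. They all lie in $[1,n]$, and each interval $[j,j+1)$, $j\in\mathbb N$, contains at most two of them. If $1\le m^2/n\le\sqrt n$ and $n\ge C$, then the zeros $y$ satisfy*
$$\sum_{y\ge2\sqrt n}\frac1y\ge c\lambda^{1/2}n^{-1/4}.$$
*Zeros are counted with multiplicity.*

Let $\langle x\rangle$ be the distance from $x$ to $\mathbb Z$. Put $d=d(x):=\min\{x,n-x\}$ and $h=h(x):=\sqrt{d/\lambda}$. Define
$$H(x,j):=\frac{h}{h^2+(x-j)^2}\quad\text{if }|x-j|\le d/2,\qquad H(x,j):=0\quad\text{otherwise}.$$

**Lemma 3.8.** *There is an absolute constant $C_0\ge2$ such that, if $Q\in\mathcal P_m$ and $d(x)\ge C_0\lambda$, then*
$$|Q(x)|\le\sum_{j=1}^n(1-|x-j|)_+|Q(j)|+\frac{C\lambda\langle x\rangle}{d}\Big(\sum_{j=1}^nH(x,j)|Q(j)|+e^{-\sqrt{\lambda d}}\|Q\|_\infty\Big).$$

**Lemma 3.9.** *There are absolute constants $c_1,C_1>0$ with the following property. Suppose that*
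$$\lambda\le c_1\sqrt n,\qquad n/2\le\nu\le n-C_1\lambda^{1/2}n^{1/4}.\tag{3.1}$$
*Let $0=\xi_0<\xi_1<\dots<\xi_S\le\nu$, with $S\ge2\sqrt n$, satisfy*
$$\xi_s-\xi_{s-1}\ge1-\xi_s/\nu,\qquad 1\le s\le S,\tag{3.2}$$
$$|\xi_s-\xi_{s-1}-1|\le16s/n,\qquad1\le s\le2\sqrt n.\tag{3.3}$$
*Then there is a real polynomial $R$ of degree at most $m+C_1$ with $R(0)=1$ and*
$$\big\|(R(\xi_s))_{s=1}^S\big\|_q\le E_q(n,m).$$

**Lemma 3.10.** *There is an absolute integer $C_2$ such that, if (3.1) holds and $\nu$ is a multiple of $4$, then*
$$E_q(4\nu,2m+C_2)\le E_q(n,m),\qquad E_q(\nu/4,\lfloor m/2\rfloor+C_2)\le E_q(n,m).$$

## 4. Proofs of the Lemmas

**Proof of Lemma 3.1.** We have
$$\log D(n,k)=\sum_{j=1}^k2\operatorname{artanh}\frac{2j-1}{2n+1}.$$
Using $D(n,k)\le4^n$ when $k>n/2$, we get
$$\frac{2k^2}{2n+1}\le\log D(n,k)\le\frac{k^2}n\Big(1+\frac{Ck^2}{n^2}\Big).$$
This gives the first two claims. The third follows from the first, since the $j$th term of the sum is at least $2j/(3n)$. ∎

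**Proof of Lemma 3.2.** Let $1\le k\le n$. An admissible $P$ has $a_0\neq0$, so we may take $a_0=-1$. Then $(x-1)^k$ divides $P$ exactly when
$$Q(0)=\sum_{j=1}^na_jQ(j)\qquad\text{for all }Q\in\mathcal P_{k-1}.\tag{4.1}$$
By Hölder's inequality and the Hahn–Banach theorem, the least $\ell^p$ norm of a solution of (4.1) is $1/E_q(n,k-1)$, and a real solution attains it. Hence each of $\kappa_p\ge k$ and $\mu_q\ge k$ is equivalent to $E_q(n,k-1)\ge L$. Both numbers are at most $n$, so they are equal.

The orthonormal polynomials $p_r$ on $\{1,\dots,n\}$ satisfy [K-04, §3]
$$p_r(0)^2=\frac{(2r+1)(n+r)!\,(n-r-1)!}{n!^2}=D(n,r+1)-D(n,r).$$
Finally, $E_2(n,k-1)^{-2}=\sum_{r<k}p_r(0)^2$. ∎

**Proof of Lemma 3.3.** The theorem of Coppersmith and Rivlin [C-92] states that $\max_{[1,n]}|Q|\le Ce^{Cm^2/n}\|Q\|_\infty$. The Bernstein–Walsh inequality for an interval $I$ gives
$$|Q(z)|\le\max_I|Q|\cdot\exp\Big(2m\sqrt{\operatorname{dist}(z,I)/|I|}\Big).\tag{4.2}$$
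Combine the two. ∎

**Proof of Lemma 3.4.** The function $\operatorname{sinc}^4(at)$ with large $a$ shows that $\Lambda_q(L)<\infty$.

Let $\lambda>\Lambda_q(L)$. After multiplying a competing function by $\operatorname{sinc}^4(\delta t)$ with small $\delta$, we have an $f\in\mathcal B_\lambda$ with $N_q(f)<L$ and $|f(t)|\le A(1+|t|)^{-4}$ for some $A$. By the Paley–Wiener theorem and Poisson summation,
$$\sum_{l\in\mathbb Z}f\big(\sqrt n(t+\pi l)\big)=Q_n(n\sin^2t)$$
for a polynomial $Q_n$ of degree at most $\sqrt{\lambda n}$. For $0\le j\le n$,
$$\big|Q_n(j)-f\big(\sqrt n\arcsin\sqrt{j/n}\big)\big|\le CAn^{-2}.$$
Thus $Q_n(j)\to f(\sqrt j)$ for each $j$, and $|Q_n(j)|\le CAj^{-2}$ for $1\le j\le n$. So $Q_n(0)\to1$ and $\|Q_n\|_q\to N_q(f)<L$. It follows that $\limsup\mu_q^2/n\le\lambda$.

Conversely, suppose that $\mu_q^2/n\to\lambda_*$ along a subsequence. Take extremal polynomials $Q_n$ of degree $\mu_q(n,L)$. By Lemma 3.3 they are bounded on $[0,n]$ by a number $A$ independent of $n$. By (4.2),
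$$|Q_n(t^2)|\le A\exp(2\mu_q|t|/\sqrt n),\qquad t\in\mathbb C.$$
A locally uniform limit $f$ of the functions $Q_n(t^2)$ lies in $\mathcal B_\lambda$ for every $\lambda>\lambda_*$, and $N_q(f)\le L$. Multiplication by $\operatorname{sinc}(\delta t)$ makes the last inequality strict. Hence $\Lambda_q(L)\le\lambda_*$. ∎

**Proof of Lemma 3.5.** Put $\lambda:=k^2/n\ge2$. Let $Y\in\mathcal P_{k-1}$ be extremal for $q=2$, and put $y_j:=Y(j)$ and $E:=\|Y\|_2$. Lemma 3.2 gives $E\asymp D(n,k)^{-1/2}$. Extremality gives
$$\sum_{j=1}^ny_jQ(j)=E^2Q(0),\qquad Q\in\mathcal P_{k-1}.\tag{4.3}$$
In particular, $Y$ is orthogonal to $\mathcal P_{k-2}$ with respect to the weight $j$.

Let $\alpha_j:=(j+1)(n-j)$ and $\alpha'_j:=(j-1)(n+1-j)$. The operator
$$Q\mapsto\alpha_j(Q(j+1)-Q(j))-\alpha'_j(Q(j)-Q(j-1))$$
is symmetric for the weight $j$. It maps $x^l$ to $-l(l+2)x^l$ plus lower terms. So $Y$ is an eigenfunction with eigenvalue $1-k^2$, that is,
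$$\alpha_jy_{j+1}+\alpha'_jy_{j-1}=\big(j(2n+1-2j)-k^2\big)y_j.\tag{4.4}$$

Let $V(x):=1-x(4n+1-4x)/k^2$. We claim that
$$|V(j)|\,y_j^2\le C\lambda^{-1}(1+j/\lambda)E^2,\qquad1\le j\le n.\tag{4.5}$$
This is trivial if $0<V(j)<2/\lambda$.

*Case 1: $V(j)\le0$.* We use a discrete version of Sonin's classical argument. Put $u_j:=jy_j$, $b_j:=n-j$, and $e_j:=2n+1-2j-k^2/j$. Then (4.4) reads $b_ju_{j+1}+b_{j-1}u_{j-1}=e_ju_j$. Therefore
$$I_j:=b_j^2(u_j^2+u_{j+1}^2)-b_je_ju_ju_{j+1}=b_j^2u_j^2+b_{j-1}^2u_{j-1}^2-b_{j-1}e_ju_{j-1}u_j .$$
It follows that $I_1\le n^2y_1^2$, and for $j\ge2$,
$$I_j-I_{j-1}=(b_j^2-b_{j-1}^2)u_j^2-b_{j-1}(e_j-e_{j-1})u_{j-1}u_j\le n(k^2+2j^2)|y_{j-1}y_j|.$$
Summing and using $j^2\le k^2j/\lambda$, we get $I_j\le2nk^2(1+j/\lambda)E^2$. On the other hand, completing the square gives
$$I_j\ge(b_j^2-e_j^2/4)u_j^2=\tfrac14k^2(k^2-j)|V(j)|y_j^2\ge\tfrac18k^4|V(j)|y_j^2 .$$
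This proves (4.5) in this case.

*Case 2: $V(j)\ge2/\lambda$ and $y_j\ne0$.* At a point $l\in\{1,\dots,n\}$ with $V(l)\ge1/\lambda$ we have
$$k^2-l(2n+1-2l)-\alpha_l-\alpha'_l=k^2V(l)-l+1>0.$$
Recall that $\alpha'_1=\alpha_n=0$. If $y_l\ne0$, then (4.4) shows that $|Y|$ is strictly larger at some neighbor of $l$ in $\{1,\dots,n\}$. Since $|V'|\le4/\lambda$ on $[1,n]$, we can start at $j$ and repeat this step at least $\lambda V(j)/8$ times. Thus $\lambda V(j)y_j^2/8\le E^2$, and (4.5) is proved.

Define $U\in\mathcal P_{2r-2}$ by
$$U(n\sin^2t):=\Big(\frac{\sin rt}{r\sin t}\Big)^4,$$
and let $W:=UV\in\mathcal P_{2r}$. Then $W(0)=1$, $|U(j)|\le\min\{1,\lambda^2/j^2\}$, and $|V(j)|\le1+4j/\lambda$. Hence (4.5) gives $\|WY\|_\infty\le C\lambda^{-1/2}E$. Also $\|WY\|_1\le\|W\|_2E\le C\lambda^{1/2}E$. Therefore
$$\|WY\|_s\le C\lambda^{1/s-1/2}E,\qquad1\le s\le\infty.$$
The choice $s=q$ gives the upper bound.

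If $Q\in\mathcal P_{k-1-2r}$ and $Q(0)=1$, then (4.3) applied to $WQ$ gives $E^2\le\|WY\|_p\|Q\|_q$. The choice $s=p$ now gives the lower bound. ∎

**Proof of Lemma 3.6.** Put $\ell:=\log(1/L)>1$ and $\beta:=1/q-1/2$. Then $\ell\log4\le\Theta\le3\ell$ and $e^{-\Theta/2}=L\ell^{-\beta}$.

Suppose that $\ell\ge n$. Then $K_n(\Theta)=n$. Also $\mu_q=n$, since the vanishing of the $n$th difference gives $|Q(0)|\le2^n\|Q\|_\infty$ on $\mathcal P_{n-1}$.

Next let $\ell_0\le\ell<n$, where $B$ and then $\ell_0\ge2B$ are large absolute constants. Apply Lemma 3.5 with
$$k_-:=K_n(\Theta-B),\qquad k_+:=K_n(\Theta+B)+1,$$
and let $r_\pm$ be the corresponding values of $r$. If $k_+>n$, use $\mu_q\le n$ instead. By Lemma 3.1 we have $k_\pm^2/n\asymp\ell$, with constants independent of $B$. So $r_\pm\le C\sqrt{n/\ell}$, and
$$E_q(n,k_+-1+2r_+)\le Ce^{-B/2}L<L,\qquad E_q(n,k_--1-2r_-)\ge ce^{B/2}L>L .$$
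Thus $k_--2r_-\le\mu_q\le k_++2r_+$, where the first inequality is trivial if $k_-\le2r_-$. The last part of Lemma 3.1 gives the result.

If $\ell<\ell_0$, then $\mu_q$ and $K_n(\Theta)$ are both $O(\sqrt n)$, by monotonicity in $L$. ∎

**Proof of Lemma 3.7.** Each of the following changes preserves $Q(0)=1$, keeps the zero values among $Q(1),\dots,Q(n)$, and strictly decreases the moduli of the others. So none of them is available for an extremal $Q$.

- If $\deg Q<m$, multiply by $1-x/n$.
- If $y<0$ or $y>n$ is a zero, replace the factor $1-x/y$ by $1-x/n$. If $0<y<1$, replace it by $1-x$.
- Suppose that $U$ is a real quadratic factor with $U(0)=1$, and that $U(j)>0$ at each $j\in\{1,\dots,n\}$ where $Q/U\ne0$. Replace $U$ by $U-\delta x$ with small $\delta>0$.

A conjugate pair of nonreal zeros gives such a factor $U$. So do the largest two of three zeros in $[j,j+1)$. This proves the first assertions.

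Now put $X:=\sqrt n$ and $Z:=\sqrt{\lambda X}$, so that $\lambda+\log n\le CZ$. Since $\|Q\|_\infty\le E_q(n,m)\le n$, Lemma 3.3 gives
$$\log Q(-X)\le CZ.\tag{4.6}$$
The same lemma at $z=0$ gives $E_q(n,m)\ge e^{-C\lambda}$.

Take a real solution of (4.1), with $k=m+1$, of norm $1/E_q(n,m)$, and put $a_0:=-1$. Equality in Hölder's inequality shows that the numbers $a_jQ(j)$, $1\le j\le n$, are nonnegative with sum $1$. For $F\in\mathcal P_m$ and $t>0$, apply (4.1) to $(F(x)-F(-t))/(x+t)$. This gives
$$\sum_{j=0}^n\frac{t\,a_jF(j)}{j+t}=F(-t)\sum_{j=0}^n\frac{t\,a_j}{j+t}.$$
For $F=Q$ the left side is $-\sum_{j\ge1}a_jQ(j)\,j/(j+t)$, which has modulus at least $1/(1+t)$. For the Chebyshev polynomial $F(x)=T_m(1-2x/n)$ it has modulus at most $1+ne^{C\lambda}$. Moreover $T_m(1+2t/n)\ge\frac12e^{\sqrt{\lambda t}}$ for $t\le n$. Taking $t=BX\le n$ with $B\ge1$, we obtain
$$\log Q(-BX)\ge(\sqrt B-C)Z.\tag{4.7}$$

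For $y<2X$ we have $\log(1+BX/y)\le(1+3\log B)\log(1+X/y)$. For $y\ge2X$ we use $\log(1+BX/y)\le BX/y$. Then (4.6) and (4.7) yield
$$BX\sum_{y\ge2X}\frac1y\ge(\sqrt B-C-C\log B)Z .$$
Take for $B$ a large absolute constant. ∎

**Proof of Lemma 3.8.** We use sampling with a Gaussian window. Assume that $\|Q\|_\infty=1$, and put $N:=\sqrt{\lambda d}=d/h\ge\lambda$. By Lemma 3.3,
$$|Q(x+d\zeta)|\le\exp\big(CN(1+|\zeta|^{1/2})\big),\qquad\zeta\in\mathbb C.$$
Let $F(z):=Q(z)\exp(-BN(z-x)^2/d^2)$. For suitable absolute constants $B$ and $A$, and real $u$, we have
$$|F(x+du)|\le e^{-N}\quad\text{if }|u|\ge1/2,\qquad|F(x+du\pm id)|\le e^{AN-u^2}.$$
Shifting the contour gives $|\widehat F(v)|\le2d\,e^{AN-d|v|}$.

Put $b:=(A+2)/h$. Then $b\le1$ if $C_0\ge(A+2)^2$. Fix an even real Schwartz function $\Phi$ with $0\le\widehat\Phi\le1$, $\widehat\Phi=1$ on $[-1,1]$, and $\widehat\Phi=0$ outside $[-2,2]$. Let
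$$F_0(t):=\sum_{j\in\mathbb Z}F(j)\,b\,\Phi(b(t-j)).$$
By Poisson summation, the map $F\mapsto F_0$ fixes $e^{ivt}$ for $|v|\le b$. It sends every other $e^{ivt}$ to an exponential of amplitude at most $1$ and frequency at most $2b$. So for $l=0,1,2$ and real $t$,
$$|(F-F_0)^{(l)}(t)|\le C\int_{|v|>b}|v|^l|\widehat F(v)|\,dv\le Ch^{-l}e^{-N}.$$
Estimating $F_0^{(l)}$ termwise, we get for $|t-x|\le1$
$$|F^{(l)}(t)|\le Ch^{-l}\Sigma,\qquad\Sigma:=\sum_jH(x,j)|Q(j)|+e^{-N}.$$
On the same interval, the $l$th derivative of $\exp(BN(t-x)^2/d^2)$ is $O(h^{-l})$, because $N/d^2\le h^{-2}$. Hence $|Q''(t)|\le Ch^{-2}\Sigma$ there. Linear interpolation between the two integers adjacent to $x$ has error at most $\langle x\rangle\max|Q''|$, and the lemma follows. ∎

**Proof of Lemma 3.9.** Let $B$ be a large integer, to be fixed at the end. The constants $c,C$ in this proof do not depend on $B$. We choose $c_1$ small and $C_1$ large in terms of $B$. In particular, $n$ is large. Put
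$$X:=\sqrt n,\qquad J:=\lceil C_0\lambda\rceil,\qquad\varepsilon:=B\lambda^{1/2}n^{-3/4},\qquad\omega(x):=\frac{x+\lambda\min\{x,X\}}n .$$
Then $2J\le X$, $\varepsilon\le1/4$, and $1/n\le\omega\le2$ on $[1,n]$.

*Step 1: a change of variable.* Define $g$ on $[1,n]$ as follows. Let $g(s):=\xi_s/s$ for $s=1,\dots,J$, and let $g(2J):=g_*:=1-16J/n$. Interpolate linearly between these points, and put
$$g(x):=g_*-\varepsilon(1-X/x)_+,\qquad x\ge2J.$$
By (3.3),
$$|\xi_s-s|\le16s^2/n,\qquad s\le2X.\tag{4.8}$$
We also have $s(g(s)-g(s-1))=\xi_s-\xi_{s-1}-g(s-1)$ for $2\le s\le J$. Consequently $g\ge g_*$ and $|g'|\le32/n$ on $[1,2J]$, and $|g(x)-1|\le32x/n$ on $[1,X]$. Moreover $1/2\le g\le2$ on $[1,n]$.

The function $\phi(x):=xg(x)$ therefore satisfies
$$1/2\le\phi'(x)\le\min\{2,1+64x/n\}\tag{4.9}$$
away from its corners. Also $\phi(n-J)\ge n-17J-\varepsilon n\ge\nu$ by (3.1). So we may define $x_s:=\phi^{-1}(\xi_s)$ for $1\le s\le S$. We have $x_s=s$ for $s\le J$, and $J\le x_s\le n-J$ for $s\ge J$.

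If $x_s\le X$, then $|\xi_s-x_s|\le32x_s^2/n$, and (4.8) shows that $s\le2X$ and $s\le4x_s$. Thus $\langle x_s\rangle\le C\min\{x_s^2/n,1\}$ for all $s$. Treating $x_s\le n/2$ and $x_s>n/2$ separately, we obtain
$$\lambda\langle x_s\rangle/d(x_s)\le C\omega(x_s).\tag{4.10}$$

*Step 2: moving the zeros.* Let $Q(x)=\prod_y(1-x/y)$ be extremal, and set
$$Q^*(\xi):=\prod_y\big(1-\xi/\phi(y)\big).$$
For $x\in[1,n]$ with $x\neq y$,
$$1-\frac{\phi(x)}{\phi(y)}=\Big(1-\frac xy\Big)\theta(x,y),\qquad\theta(x,y):=1+\frac x{g(y)}\cdot\frac{g(y)-g(x)}{y-x}.$$
Here $\theta>0$, since $\phi$ is increasing. The definition of $g$ gives three upper bounds.

- If $\max\{x,y\}\ge2J$, then $\theta\le1$.
- If $x,y<2J$, then $\theta\le1+64x/n$.
- If $y\ge2X$, then $\theta\le1-\varepsilon\min\{x,X\}/(2y)$.

By Lemma 3.7, at most $4J$ zeros lie below $2J$. Hence
$$|Q^*(\phi(x))|\le|Q(x)|\exp\Big(\min\{x,X\}\Big(\frac{C\lambda}n-\frac\varepsilon2\sum_{y\ge2X}\frac1y\Big)\Big).$$
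Define
$$R(\xi):=(1-\xi/\nu)^{B+2}Q^*(\xi),\qquad\rho_s:=1-\xi_s/\nu\le e^{-x_s/(2n)}.$$
Then $R(0)=1$ and $\deg R\le m+B+2$. We have
$$|R(\xi_s)|\le\rho_s^2\,e^{(C-cB)\omega(x_s)}|Q(x_s)|.\tag{4.11}$$
If $m^2\ge n$, this follows from the last assertion of Lemma 3.7. If $m^2<n$, then $\omega(x)\le2x/n$, and the factor $\rho_s^B$ alone suffices.

*Step 3: returning to the integers.* By (4.10), (4.11), and Lemma 3.8,
$$|R(\xi_s)|\le\sum_{j=1}^nT_{sj}|Q(j)|+r_s\|Q\|_\infty,$$
where
$$T_{sj}:=\rho_se^{(C-cB)\omega(x_s)}\big((1-|x_s-j|)_++C\omega(x_s)H(x_s,j)\big),$$
$$r_s:=C\rho_s^2\,\omega(x_s)e^{-\sqrt{\lambda d(x_s)}}.$$
For $s\le J$ the point $x_s$ is an integer, and we omit $r_s$ and the term containing $H$.

By (3.2) and (4.9),
$$x_s-x_{s-1}\ge\max\{\rho_s/2,\ 1-Cx_s/n\},\qquad s\ge2.$$
So the weights $\rho_s$ of the points $x_s$ in any interval of length $1$ have sum at most $3$. Furthermore,
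$$\sum_s\rho_s(1-|x_s-j|)_+\le1+Cj/n .$$
For $j\ge cn$ this follows from the preceding sentence. For $j<cn$, the points in $(j-1,j+1)$ are at least $1-\delta$ apart, where $\delta=Cj/n\le1/3$. There are then at most three of them, and the sum is at most $1+2\delta$.

Where $H(x_s,j)\ne0$ we have $h(j)\asymp h(x_s)\ge1$. Hence
$$\sum_jH(x_s,j)\le C,\qquad\sum_s\rho_sH(x_s,j)\le C.$$
Where $T_{sj}\ne0$ we have $1/2\le\omega(x_s)/\omega(j)\le2$. It follows that, for large $B$,
$$\sum_jT_{sj}\le e^{(C-cB)\omega(x_s)}(1+C\omega(x_s)),\qquad\sum_sT_{sj}\le e^{(C-cB)\omega(j)/2}(1+C\omega(j)).$$
Since $\omega\ge1/n$, all row and column sums are at most $e^{-c'B/n}$, with an absolute $c'>0$. By Schur's test, $T$ has norm at most $e^{-c'B/n}$ on $\ell^q$.

Finally, $\rho_s\omega(x_s)\le C\lambda d(x_s)/n$. For $x_s\le n/2$ this is clear. For $x_s>n/2$ use $\nu-\xi_s\le\phi(n)-\phi(x_s)\le2d(x_s)$. Therefore
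$$\sum_sr_s\le\frac Cn\sum_{s>J}\rho_s\,d(x_s)^{-2}\le\frac Cn .$$
Altogether,
$$\|(R(\xi_s))_s\|_q\le\big(e^{-c'B/n}+C/n\big)\|Q\|_q .$$
Fix $B$ with $c'B\ge2C$. For $n\ge c'B$ the factor on the right is at most $1$. ∎

**Proof of Lemma 3.10.** First let $\psi(x):=x(1-x/(4\nu))$ and $\xi_s:=\psi(s)$ for $0\le s\le2\nu$. Then
$$\xi_s-\xi_{s-1}=1-\frac{2s-1}{4\nu},\qquad1-\frac{\xi_s}\nu=\Big(1-\frac s{2\nu}\Big)^2,$$
so (3.2) and (3.3) hold. With $R$ from Lemma 3.9, put
$$F(x):=R(\psi(x))\big(1-x/(4\nu)\big).$$
Then $F(0)=1$, $F(4\nu)=0$, and $|F(s)|+|F(4\nu-s)|=|R(\xi_s)|$. Since $\deg F\le2\deg R+1$, the first inequality follows.

Next let $\psi(x):=x(1-x/\nu)$. Let $\xi_1<\xi_2<\dots$ be all solutions of $\psi(x)\in\{1,\dots,\nu/4\}$. Since $|\psi'|\le1$ on $[0,\nu]$, (3.2) holds. For $s\le2\sqrt n$ we have $\xi_s\le2s$, so $\xi_s-\xi_{s-1}\le(1-8s/n)^{-1}$. This gives (3.3).

With $R$ from Lemma 3.9, the polynomial
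$$(1-x/\nu)R(x)+(x/\nu)R(\nu-x)$$
is invariant under $x\mapsto\nu-x$. So it equals $F(\psi(x))$, where $\deg F\le(\deg R+1)/2$ and $F(0)=1$. For $1\le j\le\nu/4$, the value $F(j)$ is a convex combination of the $R(\xi_s)$ with $\psi(\xi_s)=j$. The second inequality follows. ∎

## 5. Proofs of the Theorems

**Proof of Theorem 2.1.** By Lemma 3.2 it suffices to consider $\mu(n):=\mu_q(n,L)$.

Let $L\le1/3$. Divide the formula of Lemma 3.6 by $\sqrt n$ and let $n\to\infty$. Lemmas 3.1 and 3.4 give $\sqrt\Lambda=\sqrt\Theta+O(\Theta^{-1/2})$, and so
$$\Lambda=\Theta_q(L)+O(1),\qquad L\le1/3.\tag{5.1}$$
Lemmas 3.1 and 3.6 now yield
$$\mu(n)=K_n(\Lambda)+O\big(1+\sqrt{n/(1+\Lambda)}\big).\tag{5.2}$$
This also holds for $L>1/3$. Indeed, monotonicity in $L$ then gives $\Lambda\le C$ and $\mu(n)\le C\sqrt n$. In particular, there is a number $\lambda_0=C(1+\Lambda)\ge1$ such that $\mu(n)^2/n\le\lambda_0$ for every $n$.

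Put
$$u(n):=\mu(n)/\sqrt n,\qquad\eta(n):=n^{-1/2}+\lambda_0n^{-3/4}.$$
Let $N\ge C_3\lambda_0^2$, where $C_3$ is a large absolute constant. We apply Lemma 3.10 twice, each time with $m=\mu(n)$.

First take $n=N$, and let $\nu$ be the largest multiple of $4$ not exceeding $N-C_1\lambda_0^{1/2}N^{1/4}$. Then $4\nu\ge2N$ and $\mu(4\nu)\le2\mu(N)+C_2$. Since $u(N)\le\lambda_0^{1/2}$, we get
$$u(4\nu)\le u(N)\sqrt{N/\nu}+CN^{-1/2}\le u(N)+C\eta(N).$$
We can iterate this inequality, and the errors decrease geometrically. By Lemma 3.4,
$$\sqrt\Lambda\le u(N)+C\eta(N).$$

Second take $\nu=4N$ and $n=4N+\lceil2C_1\lambda_0^{1/2}N^{1/4}\rceil\le8N$. Then $\mu(N)\le\mu(n)/2+C_2$, so
$$u(N)\le u(n)+C\eta(N).$$
Iteration gives $u(N)\le\sqrt\Lambda+C\eta(N)$.

We have shown that
$$\mu(n)=\sqrt{n\Lambda}+O(1+\Lambda n^{-1/4}),\qquad n\ge C_3\lambda_0^2.\tag{5.3}$$
In this range $\Lambda\le C\sqrt n$. Hence $\Lambda^{3/2}n^{-1/2}\le C\Lambda n^{-1/4}$, and Lemma 3.1 lets us replace $\sqrt{n\Lambda}$ by $K_n(\Lambda)$. Also $\Lambda n^{-1/4}\le C\sqrt{n/\Lambda}$, so the theorem holds in this range.

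In the remaining range $1+\Lambda\ge c\sqrt n$. Then $\sqrt{n/(1+\Lambda)}\le C(1+\Lambda)n^{-1/4}$, and the theorem follows from (5.2). ∎

**Proof of Theorem 2.2.** Lemma 3.2 gives $\mu_2(n,L)=K_n(\log(1+L^{-2}))$. So (1) follows from Lemmas 3.1 and 3.4. Statement (2) is (5.1).

We next show that every $f\in\mathcal B_\lambda$ satisfies
$$N_q(f)\ge\sup_{\mathbb R}|f|\cdot\big\|((1-2\lambda j)_+)_{j\ge1}\big\|_q .\tag{5.4}$$
Multiplying by $\operatorname{sinc}(\delta t)$ and letting $\delta\to0$, we may assume that $|f|$ attains its maximum $A$ at some $t_0\ge0$. Bernstein's inequality $|f''|\le4\lambda A$ gives $|f(t)|\ge A(1-2\lambda(t-t_0)^2)$. Apply this at $t=\sqrt{\lfloor t_0^2\rfloor+j}$, where $0\le t-t_0\le\sqrt j$. This proves (5.4).

To prove (3), put $G:=G_q(L)$ and suppose first that $q<\infty$. Then $L^q=1/(e^{Gq}-1)$. If $\lambda\le1/4$ and $f\in\mathcal B_\lambda$, then (5.4) gives
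$$N_q(f)^q\ge\sum_{1\le j\le1/(4\lambda)}e^{-4\lambda jq}\ge\frac1{3(e^{4\lambda q}-1)}\ge\frac1{e^{12\lambda q}-1}.$$
In the other direction, let $b>e^G-1\ge G$ and $f(t):=\operatorname{sinc}^6(\sqrt{3b}\,t)\in\mathcal B_{27b}$. Since $\operatorname{sinc}^2t\le(1+t^2/3)^{-1}$,
$$N_q(f)^q\le\sum_{j\ge1}(1+bj)^{-3q}\le\frac{(1+b)^{-q}}{bq}\le\frac{e^{-Gq}}{Gq}<L^q .$$
Thus
$$\min\{1/4,G/12\}\le\Lambda_q(L)\le27(e^G-1).$$
The same bounds hold for $q=\infty$, by using only the term $j=1$. This proves (3) for $G\le2$. For $G>2$ we have $G-\log2\le\log(1/L)\le G$, and (3) follows from (2) and the lower bound just proved.

The lower bound in (4) follows from (5.4). For the upper bound use
$$f(t):=\frac{\cos\big(2\sqrt{\lambda(t^2-1)}\big)}{\cosh(2\sqrt\lambda)}\in\mathcal B_\lambda .$$

For (5), choose $\gamma>\gamma_q$ and $f\in\mathcal B_1$ whose integral is less than $\gamma$. Put $f_1(t):=f(t)\operatorname{sinc}^4(\delta t)$ and $v:=\gamma L^{-q}$. The function $f_1(\sqrt v\,t)$ belongs to $\mathcal B_{(1+2\delta)^2v}$. Convergence of Riemann sums shows that its $N_q$ norm is less than $L$ for large $L$. Hence $\limsup L^q\Lambda_q(L)\le\gamma_q$.

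Conversely, put $\lambda:=\Lambda_q(L)+L^{-2q}$, and take $f_L\in\mathcal B_\lambda$ with $N_q(f_L)<L$. By (3) and (5.4), the functions $f_L(t/\sqrt\lambda)\in\mathcal B_1$ are uniformly bounded on $\mathbb R$ as $L\to\infty$. They therefore form a normal family with limits in $\mathcal B_1$. Fatou's lemma gives
$$\gamma_q\le\liminf\lambda N_q(f_L)^q\le\liminf L^q\Lambda_q(L).\qquad∎$$

**Proof of Corollary 2.3.** By Lemma 3.1,
$$\min\{\Lambda n^{-1/4},\sqrt{n/\Lambda}\}\le C\min\{\sqrt\Lambda,\sqrt n\}\le C(1+K_n(\Lambda))/\sqrt n .$$
So Theorem 2.1 gives the first formula. The second follows from the first, Lemma 3.1, and Theorem 2.2(3). If $L\ge\exp(-n^{1/4})$, then $\Lambda\le Cn^{1/4}$, and the last claim follows from Theorem 2.1 and Lemma 3.1. ∎
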